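\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\dn}[1]{{\downarrow}#1}

\begin{document}

\begin{center}
{\Large\bf Cyclic motions on the curve $\mu^2=1-w^n$:\\
aperiodic trajectories of positive measure\\ for large even $n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Calogero's transformation turns the complex motion in a monomial potential of even degree $n$ into a circular motion on a regular $n$-gon with opposite sides glued. Grinevich and Santini conjectured, from computer experiments, that aperiodic trajectories have positive measure when the degree is high. We prove this for all sufficiently large even $n$. There is an open set of initial data on which the center map is governed by an explicit irrational rotation, and on which the shift on the covering surface grows linearly in time. For every even $n\ge 8$ we also prove that the motions whose radius equals the circumradius of the polygon are periodic, and that a non-periodic solution exists at some radius not exceeding it.
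\end{abstract}

\section{From the Newtonian system to the center map}

Let $n\ge8$ be even and $\beta=4\pi/(n-2)$. Calogero's substitution \cite{C}
$$z(t)=e^{i\beta t}\zeta(\tau),\qquad \tau=\frac{e^{2\pi it}-1}{2\pi i},$$
transforms $\zeta''=-\zeta^{n-1}$ into the autonomous planar system
\begin{equation}\label{newton}
\ddot z-2\pi i\,\frac{n+2}{n-2}\,\dot z-\frac{8\pi^2n}{(n-2)^2}\,z+z^{n-1}=0,\qquad z\in\mathbb C .
\end{equation}
It has the integral
$$E=\Big[\tfrac12(\dot z-i\beta z)^2+\tfrac1n z^n\Big]e^{-in\beta t},$$
and we assume $E\neq0$.

We use the following description from \cite[\S\S1--3]{GS}. The quotient of the curve $\mu^2=1-w^n$ by $(w,\mu)\mapsto(-w,-\mu)$, with the flat structure $dw/\mu$, is a regular $n$-gon $P$ with opposite sides glued. A solution of (\ref{newton}) becomes a counterclockwise motion on this surface along a circle of some radius $R$, with one turn per unit time. It blows up exactly when the circle hits a vertex. The Cauchy data correspond, by a local diffeomorphism, to a point of the surface and a non-zero velocity.

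A closed trajectory gives a periodic solution. Conversely, if $z$ has period $T$, then $e^{in\beta T}=1$, so $T$ is rational. Some multiple of $T$ is then a period of $\tau$, $\zeta$ and $\zeta'$, and the trajectory is closed.

Fedorov and G\'omez-Ullate \cite{FG} showed that all motions are periodic for $n=6$, and conjectured periodicity for $n=5$. The experiments of Grinevich and Santini \cite{GS} suggested that almost all motions are periodic for $n=8,10,12$. For $n=14,16$ they suggested aperiodic motions of positive measure. The explanation offered in \cite{GS} models the total shift $\mathcal T$ on the covering surface by a random walk, with $|\mathcal T|\sim N^{1/2}$ after $N$ steps. It predicts aperiodic domains whenever this walk has dimension greater than two, hence for all large $n$. We know of no published proof that (\ref{newton}) has even one aperiodic solution for an even $n$.

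There are rigorous results for related systems. Aperiodic orbits occur in a solvable three-body model \cite{GSSC}, whose branch points lie over a circle, whereas here they are dense in the plane. Hearn et al.\ \cite{H} found an irrational rotation on one segment in a two-disk system, at one special radius. Belyi, Kanel-Belov, Rukhovich and Timorin \cite{BKRT} obtained aperiodic points of outer billiards around regular polygons from scissors congruence invariants. Neither of the last two results gives a set of positive measure.

We scale $P$ to have circumradius 1, and write
$$\delta=\frac{2\pi}n,\qquad V_k=e^{ik\delta},\qquad k^*=k+\frac n2,\qquad \Lambda=\mathbb Z[V_1],$$
$$h=\cos\frac\delta2,\qquad l=2\sin\frac\delta2,\qquad \hat n_k=e^{i(k+1/2)\delta},$$
$$N_k=V_k+V_{k+1}=2h\hat n_k,\qquad d_k=V_{k+1}-V_k=il\hat n_k .$$
The side $k$ of $P$ is $[V_k,V_{k+1}]$, and $\langle\cdot,\cdot\rangle$ is the Euclidean scalar product.

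We keep the circle fixed, as the boundary of $\D=\{|x|<R\}$, and let the polygon move. Its current position is $P+c$. Crossing the side $k$ replaces $c$ by $c+N_k$. The total shift $\mathcal T$ is the accumulated change of $c$, regarded as an element of the free abelian group $\Lambda$. We call the data \emph{regular} if no point of $c+\Lambda$ lies on the circle. Almost all data are regular, and regular solutions exist for all $t$.

\begin{theorem}\label{main}
For every sufficiently large even $n$ there is a non-empty open set of Cauchy data for {\rm(\ref{newton})} in which every regular solution is non-periodic. In particular, aperiodic solutions have positive measure.

Along each of these solutions, $c$ returns at bounded intervals to a straight segment, on which it moves by the irrational rotation
$$x\mapsto x+2\cos\frac{2\pi\kappa}{n}\pmod 1 .$$
Here $\kappa=9$ if $n\equiv2\pmod4$, and $\kappa=11$ if $n\equiv0\pmod 4$. The total shift $\mathcal T$ grows linearly.
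\end{theorem}

\begin{theorem}\label{all}
Let $n\ge8$ be even.

{\rm(i)} Every regular solution with $R=1$ is periodic.

{\rm(ii)} For some $R\le1$ there is a non-periodic solution defined for all $t\ge0$.
\end{theorem}

\noindent{\bf Remark 1.} We have not computed the threshold in Theorem \ref{main}, and its proof does not reach $n=14,16$. For these degrees we obtain only Theorem \ref{all}. That theorem also shows that periodicity for $n=8,10,12$ can hold at most almost everywhere.

\medskip
\noindent{\bf Remark 2.} Some side crossings can be ignored. Suppose that $P+c$ has a vertex in $\D$, and that the circle crosses a side with both ends outside $\D$. The smaller circular segment cut off by this side lies in a half-disc having the side as diameter. It cannot be the segment on the side of $P+c$, because that one contains a vertex. So it lies in the neighbouring polygon, and the trajectory comes back at once through the same side.

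The vertices lying in $\D$ are consecutive. After deleting the above excursions, the center map of \cite{GS} therefore becomes
\begin{equation}\label{F}
F(c)=c+N_k,\qquad\text{where } c+V_k\notin\D,\quad c+V_{k+1}\in\D .
\end{equation}
This is an injective map, defined when some but not all vertices of $P+c$ lie in $\D$. A trajectory is closed if and only if its $F$-orbit is periodic.

\medskip
In \S2 we rewrite $F$ as a walk on a family of segments. In \S3 we solve this walk locally for large $n$, and in \S4 we assemble the local solutions and prove Theorem \ref{main}. Theorem \ref{all} is proved in \S5, and \S6 compares the results with the random walk picture.

\section{The center map as a walk on rods}

{\bf Rods.} The \emph{rod} $(\varepsilon,k)$ is the segment $[\varepsilon,\varepsilon+d_k]$. Seen from its other end, it is the rod $(\varepsilon+d_k,k^*)$. We call it \emph{active} if both points $\varepsilon+V_{k+1}$ and $\varepsilon-V_k$ lie in $\D$. These points are $o\pm h\hat n_k$, where $o$ is the midpoint of the rod. So the rod is active if and only if
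\begin{equation}\label{active}
2h\,|\langle o,\hat n_k\rangle|<R^2-h^2-|o|^2 .
\end{equation}
For fixed $k$ and $R$, this defines a convex set of points $\varepsilon$.

\medskip
\noindent{\bf The walk.} A \emph{corner} $(\varepsilon;j,k)$ consists of an active rod $(\varepsilon,j)$, the \emph{current} one, and a rod $(\varepsilon,k)$, the \emph{tested} one. Its \emph{offset} is $m=k-j$ and its \emph{center} is
$$c(\varepsilon;j,k)=\varepsilon+V_{k+1}-V_j .$$
The walk has three moves.
\begin{itemize}
\item[(M1)] If the tested rod is active, go to $(\varepsilon+d_k;\,k^*,\,j^*-1)$. The offset becomes $-m-1$. The center does not change.
\item[(M2)] If it is inactive and $m>-\lfloor n/4\rfloor$, go to $(\varepsilon+d_j;\,j^*,\,k^*-1)$. The offset becomes $m-1$. The center changes by $N_j-N_k$.
\item[(M3)] If it is inactive and $m=-\lfloor n/4\rfloor$, go to $(\varepsilon+d_j;\,j^*,\,k)$. The offset becomes $m+n/2$ (modulo $n$). The center changes by $N_j$.
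\end{itemize}
Thus the walk tests the neighbours of its rod in decreasing order of offset, alternately at the two ends, and steps onto the first active one. For $m=0$ the tested rod is the current one, and (M1) is given by the same formula as (M2).

\begin{lemma}\label{walk}
Let $(\varepsilon;j,k)$ be a corner with center $c$ whose tested rod is inactive. Suppose that both $-\varepsilon$ and $\varepsilon+d_j$ form with $d_j$ an angle smaller than
\begin{equation}\label{angle}
\frac\pi2-\frac{(|m|+1)\delta}2 .
\end{equation}
Then $F(c)=c+N_j$ if $m<0$, and $F(c)=c-N_k$ if $m>0$. In both cases $F^2(c)=c+N_j-N_k$.
\end{lemma}

\begin{proof}
Let $p=\max(j,k)$ and $q=\min(j,k)$. Put
$$U_r=\varepsilon+V_{r+1},\qquad L_r=\varepsilon-V_r,\qquad v=\varepsilon+\tfrac12(d_p+d_q).$$
The vectors $V_p-V_q$, $V_{p+1}-V_{q+1}$ and $d_p+d_q$ form with $d_j$ angles at most $(|m|+1)\delta/2$. Hence $\varepsilon$ has negative scalar product with the first two, which gives
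\begin{equation}\label{in1}
|U_p|<|U_q|,\qquad |L_q|<|L_p| .
\end{equation}
Also $\langle v,d_p+d_q\rangle=\langle\varepsilon+d_j,d_p+d_q\rangle>0$.

The vectors $V_{p+1}-V_q$ and $V_p-V_{q+1}$ are non-negative multiples of $d_p+d_q$. They are orthogonal to $V_p+V_{q+1}$ and to $V_{p+1}+V_q$. Factoring the differences of squares, we get
\begin{equation}\label{in2}
\begin{aligned}
|U_p+d_q|^2-|U_q|^2&=|L_q+d_p|^2-|L_p|^2=2\langle v,V_{p+1}-V_q\rangle\ge0,\\
|U_p|^2-|U_q+d_p|^2&=|L_q|^2-|L_p+d_q|^2=2\langle v,V_p-V_{q+1}\rangle\ge0 .
\end{aligned}
\end{equation}

Let $m<0$, so that $j=p$ and $U_p,L_p\in\D$. By (\ref{in1}), $L_q\in\D$. Since the rod $(\varepsilon,q)$ is inactive, $U_q\notin\D$. The side $p$ of $P+c$ goes from $U_q$ to $U_q+d_p$. The side $q^*$ of $P+c+N_p$ goes from $U_p+d_q$ to $U_p$. By (\ref{in2}), each of these sides starts outside $\D$ and ends inside, so they are the two exit sides in (\ref{F}).

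Let $m>0$, so that $j=q$ and $U_q,L_q\in\D$. Now $U_p\in\D$ and $L_p\notin\D$. The side $p^*$ of $P+c$ goes from $L_q+d_p$ to $L_q$. The side $q$ of $P+c-N_p$ goes from $L_p$ to $L_p+d_q$. We conclude in the same way.
\end{proof}

As long as the angle condition holds, (M1), (M2) and (M3) act on the center as the identity, $F^2$ and $F$ respectively. \emph{The centers of the walk then lie on a single orbit of $F$.}

\section{The walk near a hub: $n$ large}

In this section and the next, $n$ is large and the constants in $O(\cdot)$ do not depend on $n$. Put
$$K=\begin{cases}4,& n/2\text{ odd},\\ 5,& n/2\text{ even},\end{cases}\qquad \Omega=K-1.45,\qquad H=K+0.25,\qquad \eta=\frac2{2+\Omega}.$$
We let $R$ vary in the open interval
\begin{equation}\label{R}
\big|R^2-h^2-\delta^2\big((\tfrac12-\eta)^2+\eta H\big)\big|<\delta^3 .
\end{equation}

\noindent{\bf Heights.} A \emph{hub} is a point $a=-\eta d_0+O(\delta^2)$. All the rods used by our walk will be of the form $(a,k)$, with $a$ a hub and $k$ bounded. We call $a+d_k$ the \emph{far end} of such a rod. At either end, the two angles in Lemma \ref{walk} are $O(\delta)$, while $|m|\le n/4+1$. So the lemma always applies.

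Define the \emph{height} of the rod by
$$y(a,k)=\frac H2+\frac{\langle a,\hat n_k\rangle}{\eta\delta^2}.$$
By (\ref{active}) and (\ref{R}), the rod is active if $0<y<H$ and inactive otherwise, except possibly within $O(\delta)$ of the two thresholds.

For bounded $m$, the rods tested at offset $m$ at the hub and at the far end have heights
\begin{equation}\label{heights}
\begin{aligned}
y(a,k+m)&=y(a,k)-m+O(\delta),\\
y(a+d_k-d_{k+m},\,k+m)&=y(a,k)+m\Omega/2+O(\delta).
\end{aligned}
\end{equation}
Indeed, $\langle a,\hat n_{k+m}-\hat n_k\rangle=-m\eta\delta^2+O(\delta^3)$, while $\langle d_k,\hat n_{k+m}\rangle=l\sin m\delta$ and $(1-\eta)/\eta=\Omega/2$.

Tested rods with $|m|$ larger than a suitable constant are inactive. To see this, let $\varepsilon$ be either end of the current rod and write
$$\langle\varepsilon,\hat n_{k+m}\rangle=\langle\varepsilon,\hat n_k\rangle\cos m\delta+\langle\varepsilon,i\hat n_k\rangle\sin m\delta .$$
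The first term is $O(\delta^2)$, and the second has modulus at least a positive constant times $|m|\delta^2$. So (\ref{active}) fails.

\medskip
\noindent{\bf Order of the tests.} Define the parity of a corner as that of $m$ at a hub, and that of $m+1$ at a far end. Moves (M1) and (M2) preserve it, and (M3) changes it by $n/2+1$. We shall start with odd parity.

If $n/2$ is odd, the far end is therefore tested only at even offsets, and $2\Omega=5.1>H$. If $n/2$ is even, then $3\Omega/2=5.325>H$. In both cases, by (\ref{heights}), \emph{every test at a far end with $|m|\ge3$ fails}.

Our hubs will have $s=K$ or $s=K+1$ active rods. Number them $0,\dots,s-1$ by increasing height, and extend this numbering to the inactive rods. While the walk stays on one rod, the numbers tested at the hub increase by 2. After (M3) they start again from below, with the same parity if $n/2$ is odd and with the other parity if $n/2$ is even. Hence the active rod $x'$ tested next after the active rod $x$ is
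\begin{equation}\label{succ}
x'=x+2\quad(x\le s-3),\qquad
\big((s-2)',(s-1)'\big)=\begin{cases}(0,1),&s=K,\\ (1,0),&s=K+1.\end{cases}
\end{equation}
When the walk steps from $x$ to another rod of the same hub, (M1) and (M2) show that the next number tested there is $x+2$. So the rods visited obey the recursion
\begin{equation}\label{rec}
x_{r+1}=(x_{r-1})' .
\end{equation}

\noindent{\bf Ports.} On the rod $x$, the far end is tested at offset $2$ between the hub tests of $x-3$ and $x-1$. We call this test the \emph{up port} of $x$. It is tested at offset $-2$ between the hub tests of $x+1$ and $x+3$; this is the \emph{down port}. A port is \emph{open} if its test succeeds.

An open up port leads from the rod $(a,k)$ to the rod
$$(a+e_k,\,k+2),\qquad e_k=d_k-d_{k+2},$$
which is higher by $\Omega$. An open down port reverses this step. By (M1), a walk arriving through a port continues exactly as if it had just tested the opposite port of its new rod and found it closed.

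Since $2+\Omega>H$, only four ports of a hub can be open. They are the up ports of the rods $0$ and $1$, denoted $\up0$ and $\up1$, and the down ports of the rods $s-1$ and $s-2$, denoted $\dn0$ and $\dn1$.

\begin{lemma}\label{hub}
A walk entering a hub through one of these ports meets the others in the following cyclic order, and leaves through the first open one:
$$
\begin{array}{lll}
s=K&\text{(split hub):}& \up0\to\dn0\to\up0,\qquad \up1\to\dn1\to\up1;\\[2pt]
s=K+1&\text{(crossed hub):}& \up0\to\dn0\to\up1\to\dn1\to\up0 .
\end{array}
$$
\end{lemma}

\begin{proof}
After $\up0$ the next rod is $1$, and after $\up1$ it is $0$. After $\dn0$ it is $(s-2)'$, and after $\dn1$ it is $(s-1)'$. Rules (\ref{succ}) and (\ref{rec}) then give the following lists of rods, each ending at the first of the four ports that is met.
$$
\begin{array}{cc|llll}
K&s&\text{from }\up0&\text{from }\dn0&\text{from }\up1&\text{from }\dn1\\ \hline
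4&4&0123\ \dn0&30\ \up0&1032\ \dn1&21\ \up1\\
4&5&01234\ \dn0&41\ \up1&1032143\ \dn1&30\ \up0\\
5&5&01234\ \dn0&40\ \up0&1032042143\ \dn1&31\ \up1\\
5&6&012345\ \dn0&51\ \up1&103254\ \dn1&40\ \up0
\end{array}
$$
The far end is tested at an offset $\pm1$ only immediately before or after a rod tests itself at the hub. No rod follows itself in the table, so these tests never occur.
\end{proof}

\section{An irrational rotation inside the center map}

{\bf Strands.} Put $\kappa=2K+1$. For a hub $a$ of \emph{level} $r$ we single out the rods $(a,\kappa r-x)$, $x=0,\dots,K$. Up to $O(\delta)$ their heights are $\varphi+x$, where $\varphi=y(a,\kappa r)$ is the \emph{phase} of the hub. We call $x=0$ the \emph{bottom} rod and $x=K$ the \emph{top} rod.

Let $-0.3<\varphi<0.45$, with a fixed margin. The up ports of the rods $x=0$ and $x=1$ lead to \emph{intermediate hubs}, whose active rods have heights
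$$\varphi+0.55,\quad \varphi+1.55,\quad\dots,\quad\varphi+K-0.45 .$$
These hubs are split. From $x=0$ the walk enters through $\dn1$ and leaves through $\up1$. From $x=1$ it enters through $\dn0$ and leaves through $\up0$. It arrives at the heights $\varphi+0.1+K$ and $\varphi+0.1+K-1$ respectively.

We thus obtain two \emph{strands} from level $r$ to level $r+1$, along which the phase increases by $0.1+O(\delta)$:
\begin{itemize}
\item $X_r$ joins the bottom rod to the top rod;
\item $Y_r$ joins the rod $x=1$ to the rod $x=K-1$.
\end{itemize}
We denote by $\bar X_r,\bar Y_r$ the reversed strands, and use $X_r,Y_r$ also for the displacements of the hub:
$$X_r=e_{\kappa r}+e_{\kappa r+K-1},\qquad Y_r=e_{\kappa r-1}+e_{\kappa r+K}.$$
The two strands end at slightly different hubs. Their difference is
$$g_r=X_r-Y_r=V_{\kappa r}\,g,\qquad g=d_0(1-V_2)(1-V_{-1})(1-V_K)=2K\delta^4\hat n_0+O(\delta^5).$$
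Translation by $g$ increases the phase, by an amount of order $\delta^2$. The proof rests on the exact identity
\begin{equation}\label{key}
g_{-1}+g_1=\alpha g,\qquad \alpha=2\cos\kappa\delta .
\end{equation}

By Lemma \ref{hub}, a hub of level $r$ behaves in one of three ways.
\begin{itemize}
\item[(a)] \emph{Top and bottom rods both active} ($0<\varphi<0.25$, up to $O(\delta)$). The hub is crossed, and the walk continues by
$$X_{r-1}\to Y_r,\qquad Y_{r-1}\to X_r,\qquad \bar X_r\to\bar X_{r-1},\qquad \bar Y_r\to\bar Y_{r-1}.$$
\item[(b)] \emph{Bottom rod inactive.} The hub is split and $\up1$ is closed. A walk arriving along $Y_{r-1}$ is reflected, and $X_{r-1}$ is joined to $Y_r$ in both directions.
\item[(c)] \emph{Top rod inactive.} The hub is split and $\dn1$ is closed. A walk arriving along $\bar Y_r$ is reflected, and $Y_{r-1}$ is joined to $X_r$ in both directions.
\end{itemize}
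A walk along $X_r$ or $\bar X_r$ that is aimed at an inactive rod is reflected at the intermediate hub. In all cases a reflected walk returns exactly to the hub it came from.

\medskip
\noindent{\bf Two walls.} Consider the hubs of level $0$ in the region
$$\mathcal A=\{a:\ |a+\eta d_0|<3\delta^2,\quad 0.04<y(a,0)<0.11\}.$$
The hubs of level $r$ reached from them have phases in $(0.04,0.11)+0.1r$, up to $O(\delta)$. Therefore:
\begin{itemize}
\item levels $0$ and $1$ are of type (a);
\item at levels $-3$ and $-2$ the bottom rod is inactive;
\item at levels $3$ and $4$ the top rod is inactive.
\end{itemize}
The only rods whose activity depends on $a$ are the bottom rod at level $-1$ and the top rod at level $2$.

\begin{lemma}\label{walls}
Let the walk leave level $0$ along $\bar X_{-1}$ or $\bar Y_{-1}$, or leave level $1$ along $X_1$ or $Y_1$. If the hub at which it is aimed is of type {\rm(a)}, it comes back from that hub along the other strand. Otherwise it comes back along the same strand.
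\end{lemma}

\begin{proof}
We first consider the levels further out.

A walk along $\bar X_{-2}$ or $\bar X_{-3}$ is reflected. A walk along $\bar Y_{-2}$ passes by (b) to $\bar X_{-3}$, is reflected, and returns along $Y_{-2}$. Likewise, a walk along $X_2$ or $X_3$ is reflected. A walk along $Y_2$ passes by (c) to $X_3$ and returns along $\bar Y_2$. So every excursion beyond level $-1$ or level $2$ retraces itself.

If the hub of level $-1$ is of type (a), the itineraries are
$$\bar X_{-1},\ \bar X_{-2},\ X_{-2},\ Y_{-1}\qquad\text{and}\qquad \bar Y_{-1},\ \bar Y_{-2},\ Y_{-2},\ X_{-1}.$$
If it is of type (b), then $\bar X_{-1}$ is reflected, and $\bar Y_{-1}$ continues with $\bar X_{-2},X_{-2},Y_{-1}$.

If the hub of level $2$ is of type (a), the itineraries are
$$X_1,\ Y_2,\ \bar Y_2,\ \bar Y_1\qquad\text{and}\qquad Y_1,\ X_2,\ \bar X_2,\ \bar X_1 .$$
If it is of type (c), then $X_1$ is reflected, and $Y_1$ continues with $X_2,\bar X_2,\bar Y_1$.
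\end{proof}

Define the two walls by exact conditions:
$$\mathcal L=\{a\in\mathcal A:\ \text{the rod }(a-Y_{-1},\,-\kappa)\text{ is active}\},$$
$$\mathcal R=\{a\in\mathcal A:\ \text{the rod }(a+X_0+Y_1,\,2\kappa-K)\text{ is active}\}.$$
Up to $O(\delta)$, the set $\mathcal L$ is given by $y(a,0)>0.1$ and $\mathcal R$ by $y(a,0)<0.05$. Both sets are convex. Consider a line parallel to $g$ through a point of $\mathcal A$ with $|a+\eta d_0|<2\delta^2$. Its intersection with $\mathcal A$ is an interval, of which $\mathcal L$ cuts out an upper part and $\mathcal R$ a disjoint lower part.

Write $(a,+)$ and $(a,-)$ for the corners at which the walk leaves the hub $a$ of level $0$ along $X_0$ and along $Y_0$ respectively. They have odd parity, and their centers differ from $a$ by constants. Rule (a) and Lemma \ref{walls} give the following transitions:
\begin{equation}\label{rules}
\begin{array}{lll}
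(a,+)\to(a+g,+)&\text{if }a\notin\mathcal R,& a+g\notin\mathcal L,\\[2pt]
(a,+)\to(a+g+g_{-1},-)&\text{if }a\notin\mathcal R,& a+g\in\mathcal L,\\[2pt]
(a,-)\to(a-g,-)&\text{if }a-g+g_1\notin\mathcal R,& a-g-g_{-1}\notin\mathcal L,\\[2pt]
(a,-)\to(a+g_1,+)&\text{if }a-g+g_1\in\mathcal R,& a+g_1\notin\mathcal L .
\end{array}
\end{equation}
Indeed, the four itineraries are
$$
\begin{array}{ll}
X_0\,Y_1\,\bar Y_1\,\bar Y_0\,\bar Y_{-1}\,Y_{-1},\qquad& X_0\,Y_1\,\bar Y_1\,\bar Y_0\,\bar Y_{-1}\,X_{-1},\\[2pt]
Y_0\,X_1\,\bar X_1\,\bar X_0\,\bar X_{-1}\,X_{-1},& Y_0\,X_1\,\bar Y_1\,\bar Y_0\,\bar Y_{-1}\,Y_{-1}.
\end{array}
$$
The conditions in the last two lines of (\ref{rules}) come from the identities
$$a+Y_0+X_1=(a-g+g_1)+X_0+Y_1,\qquad a-g-X_{-1}=(a-g-g_{-1})-Y_{-1}.$$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Take $b$ with
\begin{equation}\label{section}
|b+\eta d_0|<2\delta^2,\qquad b\in\mathcal L,\qquad b-g\notin\mathcal L ,
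\end{equation}
and start the walk at $(b+g_{-1},-)$.

By the third line of (\ref{rules}), it passes through the corners $(b+g_{-1}-kg,-)$, $k=0,1,\dots$. The condition involving $\mathcal L$ holds throughout, because $b-(k+1)g\notin\mathcal L$. By (\ref{key}), this continues until the first $k$ for which $b+(\alpha-k-1)g\in\mathcal R$.

The fourth line of (\ref{rules}) then leads to
$$\big(b+(\alpha-k)g,\,+\big).$$
This hub lies on the line $b+\mathbb Rg$ exactly. It is not in $\mathcal R$, by the minimality of $k\ge1$, and it is far from $\mathcal L$.

The first line of (\ref{rules}) now moves the hub upwards in steps $g$. The second line applies when the next point $b'$ belongs to $\mathcal L$, and it leads to $(b'+g_{-1},-)$. Here
$$b'\in\mathcal L,\qquad b'-g\notin\mathcal L,\qquad b'\equiv b+\alpha g\pmod{\mathbb Zg}.$$
All the hubs of level $0$ involved lie within $O(\delta^4)$ of the part of the line between the two walls. So they stay in $\mathcal A$, and the argument can be repeated indefinitely.

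On our line, the conditions $b\in\mathcal L$, $b-g\notin\mathcal L$ define a half-open segment of length $|g|$. The map $b\mapsto b'$ is the rotation of this segment by $\alpha$. The number $\alpha$ is an algebraic integer, and $1<\alpha<2$ for $n>6\kappa$, so it is irrational. Thus the successive points $b_0,b_1,\dots$ are distinct. By Lemma \ref{walk}, the points $b_k+\text{const}$ lie on one $F$-orbit, which is therefore not periodic.

The pairs $(b,R)$ satisfying (\ref{R}) and (\ref{section}) contain a non-empty open set. The map taking a point of $P$ and a velocity to $(c,R)$ is a submersion. We obtain an open set of Cauchy data whose regular elements give non-periodic solutions.

Finally,
$$b_k-b_0=k\,(g_{-1}+g_1)-m_kg,\qquad m_k\in\mathbb Z,\quad m_k=k\alpha+O(1).$$
The elements $g$ and $g_{-1}+g_1$ of $\Lambda$ are linearly independent over $\mathbb Q$, and the return times are bounded. So the norm of $\mathcal T$ in $\Lambda\otimes\mathbb R$ grows linearly. \hfill$\square$

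\section{Periodic and aperiodic motions for every even $n\ge8$}

We first describe all regular orbits at $R=1$. We then show that this picture cannot be reached from small radii through orbits of bounded length. Excluding periodicity by an additive invariant is the strategy of \cite{BKRT}. Our invariant, a signed area, is different, and is suggested by the transitions between localized phases in network models of the quantum Hall effect \cite{CC}.

\medskip
\noindent{\bf The radius $R=1$.} The \emph{lens} of a segment of length $l$ is the intersection of the two open unit discs whose boundaries pass through its ends. It has angle $\delta$ at its tips and area $\lambda=\delta-\sin\delta$.

Almost every point of $P$ is the midpoint of exactly one chord. Hence $2P$ is tiled by the rhombi
$$Q_{pq}=\tfrac12(N_q-N_p)+\{xd_p+x'd_q:\ |x|,|x'|\le\tfrac12\},\qquad 0<p-q<\tfrac n2,$$
with $p$ taken modulo $n$. Their edges are the segments $[V_r+V_s,\,V_r+V_{s+1}]$. All their angles are at least $\delta$, so the lenses of distinct edges are disjoint.

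Let $C_{pq}$ be $Q_{pq}$ with the lenses removed. Its area is $l^2\sin m\delta-2\lambda$, where $m=p-q$. The domain of $F$ is the union of the unit discs centered at the points $-V_k$. Each such disc is covered by $P-V_k\subset2P$ and the lenses of its sides. So every regular center lies in a lens or in a cell $C_{pq}$.

\emph{The cells.} The rhombus $Q_{pq}+V_p$ is attached from outside to the side $q$ of $P$, so $C_{pq}+V_p$ misses $\D$. The rhombus $Q_{pq}+V_{p+1}$ has vertices $V_q$, $V_{q+1}$, $V_q+d_p$, $V_{q+1}+d_p$. The last two have squared moduli
$$1+l^2-2l\sin\big((m\pm\tfrac12)\delta\big)\le1,$$
so the interior of this rhombus lies in $\D$. Therefore $F$ translates $C_{pq}$ by $N_p$, onto $C_{q^*p}$. These orbits close after the four steps $N_p,-N_q,-N_p,N_q$.

\emph{The lenses.} For $R=1$, a rod is active exactly when its lens contains the origin. Two different rods with a common end are therefore never both active. Lemma \ref{walk} applies for $|m|\le n/2-2$, and for $n\ge8$ this includes all offsets of the walk,
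$$-\lfloor n/4\rfloor\le m\le n/2-\lfloor n/4\rfloor .$$
So the walk never leaves its rod. It is periodic, with an itinerary that does not depend on the position of the origin in the lens.

As that position varies, $c(\varepsilon;j,k)$ runs over the lens of the edge
$$[V_{k+1}-V_j,\ V_{k+1}-V_{j+1}],$$
and every edge has this form. The offsets outside the above range occur as the intermediate centers of Lemma \ref{walk}: we have $F(c)=c(\varepsilon+d_j;j^*,k)$ for $m<0$, and $F(c)=c(\varepsilon;j,k^*-1)$ for $m>0$. Thus every lens moves rigidly and periodically. This proves Theorem \ref{all}(i).

\medskip
\noindent{\bf A signed area.} Since $n\ge8$, there is an integer $\sigma$ prime to $n$ with $\sigma\not\equiv\pm1\pmod n$. It defines the automorphism $V_k\mapsto V_{\sigma k}$ of $\Lambda$. The \emph{$\sigma$-area} of a closed path with steps in $\Lambda$ is the signed area of the polygonal line formed by the images of these steps. It is an algebraic number, and it is additive on cycles.

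When all regular orbits of radius $R$ have bounded length, put
$$A(c,R)=\frac{\sigma\text{-area of the orbit of }c}{\text{number of its steps}},\qquad J(R)=\int_{\mathbb C}A(c,R)\,d^2c ,$$
with $A=0$ where $F$ is undefined.

At $R=1$, each lens contributes an algebraic multiple of $\lambda$. The cells contribute
$$\frac n4\,|1+V_\sigma|^2\sum_{m=1}^{n/2-1}(l^2\sin m\delta-2\lambda)\sin\sigma m\delta .$$
Since $\sigma\not\equiv\pm1$, the sum $\sum_m\sin m\delta\,\sin\sigma m\delta$ vanishes. Hence
\begin{equation}\label{J1}
J(1)=\gamma\Big(\frac{2\pi}n-\sin\delta\Big),\qquad\gamma\text{ algebraic}.
\end{equation}

\begin{lemma}\label{area}
If all regular orbits with $R\le1$ close after at most $M$ steps, then $J(R)=\pi R^2\,\frac n2\sin\sigma\delta$ for $R\le1$.
\end{lemma}

\begin{proof}
For $x\in\mathbb C$, let $S_x$ be the cycle formed by the $n$ steps from $x-V_k$ to $x+V_{k-1}$. Its $\sigma$-area is $\frac n2\sin\sigma\delta$.

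On each coset of $\Lambda$, the formal sum of the steps of $F$ equals $\sum_{x\in\D}S_x$. Indeed, the step of $S_x$ starting at $c=x-V_k$ crosses the side $k-1$, whose final vertex $x$ lies in $\D$. If the initial vertex $x'$ of that side also lies in $\D$, this step cancels against a step of $S_{x'}$. What remains is (\ref{F}).

Now compare the radii $R$ and $R+\epsilon$. Call a point $x$ of the annulus between the two circles \emph{isolated} if the annulus contains no other point $x+v$, with $v$ a sum of at most $4M+4$ of the $V_k$. The annulus meets a fixed non-trivial translate of itself in an area $O(\epsilon^{3/2})$. So the non-isolated points have area $O(\epsilon^{3/2})$, locally uniformly in $R>0$.

For an isolated $x$, let $O_x$ be the union of the orbits, for both radii, through the points $x-V_k$. The formal sums of these orbits for the two radii differ exactly by $S_x$. Therefore
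$$\sum_{c\in O_x}\big(A(c,R+\epsilon)-A(c,R)\big)=\frac n2\sin\sigma\delta .$$
The sets $O_x$ are disjoint, and $O_x-x$ lies in a fixed finite subset of $\Lambda$. Outside them, the bounded function $A$ changes only on a set of area $O(\epsilon^{3/2})$. Integrating over $x$ gives
$$J(R+\epsilon)-J(R)=\pi\big((R+\epsilon)^2-R^2\big)\frac n2\sin\sigma\delta+O(\epsilon^{3/2}).$$
Since $J(R)\to0$ as $R\to0$, the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{all}(ii).} The number $\pi$ is transcendental, while $\sin\delta$ and $\sin\sigma\delta$ are non-zero algebraic numbers. So (\ref{J1}) is incompatible with the formula of Lemma \ref{area}. Hence there are regular orbits, with radii at most 1, containing arbitrarily many distinct points. Their radii are at least $l/2$, because for smaller radii every orbit is contained in some $S_x$.

Pass to a subsequence along which the radii, the initial centers and the sequences of exit sides converge. We obtain $R\in[l/2,1]$ and pairwise distinct points $c_0,c_1,\dots$ such that
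$$c_{r+1}=c_r+N_{k_r},\qquad |c_r+V_{k_r}|\ge R\ge|c_r+V_{k_r+1}| .$$

The circle $|x|=R$ contains only finitely many points of $c_0+\Lambda$. Indeed, if it contains three, then $c_0$ and $R^2$ belong to $\mathbb Q(V_1)$. The points of $c_0+\Lambda$ on the circle then have bounded denominators, and each of their Galois conjugates has a prescribed modulus. There are only finitely many such numbers.

Since the $c_r$ are distinct, no vertex of $P+c_r$ lies on the circle once $r$ is large. From that index on, the $c_r$ form a forward orbit of $F$ whose trajectory avoids the vertices and never closes. \hfill$\square$

\section{Aperiodicity and diffusion}

Theorem \ref{main} confirms the prediction of \cite{GS} for large even degree, but by a mechanism other than the proposed one. On our open set the shift is ballistic, with exponent $1$ instead of $1/2$. It also stays within bounded distance of a line in a sublattice of rank two, however large the rank of $\Lambda$ is. So the random walk law cannot hold for almost all aperiodic data, although it may hold in other parts of phase space.

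Positive measure for $n=14,16$ remains open. So does almost everywhere periodicity for $n=8,10,12$.

\end{document}
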